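# A short proof of the classification of numerically Calabi–Yau orders on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Kulkarni classified terminal numerically Calabi–Yau orders on surfaces by their centres and ramification. We give a short proof. The rational case follows from one identity, obtained by averaging the ramification curves of the multiples of the Brauer class. The irrational case follows from the list of abelian subgroups of $S_4$.

## 1. The theorem

We work over an algebraically closed field $k$ of characteristic $0$. Let $\mathcal A$ be a maximal order on a smooth projective surface $Z$, its *centre*, and let $\alpha\in\operatorname{Br}k(Z)$ be its Brauer class. Each irreducible curve $E\subset Z$ gives a residue $\partial_E\alpha\in H^1(k(E),\mathbb Q/\mathbb Z)$. The *ramification curves* $D_i$ are those with nonzero residue. The *index* $e_i$ is the order of the residue, which defines a connected cyclic cover of degree $e_i$ of the normalisation of $D_i$. Put

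$$K=K_Z,\qquad D=\sum D_i,\qquad \Delta=\sum\Big(1-\frac1{e_i}\Big)D_i,\qquad N=\operatorname{lcm}(e_i).$$

The order is *numerically Calabi–Yau* if $K+\Delta\equiv0$. It is *terminal* if $D$ has only nodes and, at each node, the cover of at least one of the two branches is totally ramified.

For a nef divisor $H$, the *$H$-vector* lists each $e_i$ with multiplicity $D_i\cdot H$. A sequence of blow-ups of $\mathbb P^2$ is in *almost general position* if no point blown up lies on a $(-2)$-curve of the surface obtained so far. We will often refer to the list

$$(2,2,2,2),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6).\tag{$*$}$$

**Theorem.** *Let $\mathcal A$ be a numerically Calabi–Yau maximal order on $Z$. If $D=0$, then $\mathcal A$ is Azumaya and $Z$ is minimal of Kodaira dimension $0$. Otherwise $-K$ is nef, and I or II holds.*

**I.** *$Z$ is rational. In this case:*

* **(a)** *$Z$ is $\mathbb P^1\times\mathbb P^1$, $\mathbb F_2$, or the blow-up of $\mathbb P^2$ in at most $9$ points in almost general position.*
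* **(b)** *If $H$ is the pull-back of a line by a birational morphism $Z\to\mathbb P^2$, the $H$-vector is $(2,2,2,2,2,2)$, $(4,4,4,4)$ or $(2,6,6,6)$. If $H$ is a fibre of a ruling, the $H$-vector is in $(*)$ and is the same for all rulings.*
* **(c)** *On $\mathbb P^1\times\mathbb P^1$ and $\mathbb F_2$, write $-K=2Q$. The sum $D^{(e)}$ of the curves of index $e$ has class $n_eQ$, where $n_e$ is the number of times $e$ occurs in the vector of a ruling.*
* **(d)** *On each of these two surfaces, the vectors realised by terminal orders are exactly the first three in $(*)$. On $\mathbb P^2$ they are exactly $(2,2,2,2,2,2)$ and $(4,4,4,4)$.*

**II.** *$Z$ is a $\mathbb P^1$-bundle over an elliptic curve $C$, with fibre $F$. The $D_i$ are disjoint elliptic curves, étale over $C$, and $D_i\equiv-\frac12(D_i\cdot F)K$. One of the following holds:*

* **(a)** *$Z=\mathbb P(\mathcal O\oplus L)$, the $F$-vector is in $(*)$, and $L$ is torsion of order at most $4,3,2,1$ for the four vectors respectively.*
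* **(b)** *$Z=\mathbb P(\mathcal E)$ with $\mathcal E$ indecomposable of degree $1$, and all $e_i=2$. There is either one ramification curve, of class $-2K$, or two, each of class $-K$.*

*Every possibility in II is realised by a terminal order, for every $C$ and every permitted $L$.*

### Previous work and what is new

The classification is due to Chan and Kulkarni [CK], and theirs is the only proof I know. Bowne-Anderson [BA] later constructed many of these orders explicitly. The contribution here is a simpler proof.

* **Centres and rational surfaces.** The proof in [CK] takes two inputs from [CK0]: the argument that $-K$ is nef, and a genus bound due to Artin. It then enumerates ramification vectors separately on $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$ and $\mathbb F_2$. Here both inputs are proved in a few lines from Lemma 1 and identity (1). The same identity gives all the vectors at once. The theory of canonical orders is not needed.
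* **Elliptic ruled surfaces.** The proof in [CK] makes separate cohomological computations for three types of rank two bundle. Here one monodromy argument produces the surfaces and their ramification curves together. The non-split extension of $\mathcal O$ by $\mathcal O$ never has to be considered.
* **Existence over an elliptic curve.** Faddeev's sequence and the formula $\operatorname{cor}\circ\operatorname{res}=\deg$ replace Ford's $H^3$ obstruction and its computation by Poincaré duality.

I keep two short intersection arguments from [CK, Propositions 2.3 and 4.2], and reproduce them in §3.1 and §4.1. Lemma 2(b) is a form of Artin's bound [CK0, Lemma 23]. Identity (1) is analogous to the conductor–discriminant formula. The description of these elliptic ruled surfaces as quotients is classical; see [S].

The statement is slightly sharper than in [CK]. The restrictions on the centre do not need terminality, the bounds in II(a) are shown to be necessary for each vector, and $(2,6,6,6)$ is excluded for terminal orders on $\mathbb P^2$. As in [CK], I(a) is a necessary condition.

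There is also one correction. The proof of [CK, Proposition 3.2] ends by asserting that the two rulings of $\mathbb P^1\times\mathbb P^1$ can have vectors $(2,4,4)$ and $(2,2,2,2)$. Part I(b) shows that this is impossible.

### Standard tools

Every class in $\operatorname{Br}k(Z)$ is the class of a maximal order, and an unramified maximal order on a smooth surface is Azumaya. Beyond this and textbook surface theory [H, Chapter V], we use three facts about residues.

Fix compatible roots of unity in $k$. A character in $H^1(k(E),\mathbb Q/\mathbb Z)$ then has a *local monodromy* in $\mathbb Q/\mathbb Z$ at each point of the normalisation of $E$. Its order is the ramification index of the cyclic cover at that point.

* **(R1) Reciprocity** [AM, §3], [BO]. For $\beta\in\operatorname{Br}k(Z)$ and $p\in Z$, the local monodromies of the residues of $\beta$, over all branches of curves through $p$, sum to zero.
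* **(R2) Artin–Mumford** [AM, Theorem 1]. If $Z$ is rational, every finitely supported family of characters satisfying (R1) is the family of residues of a Brauer class.
* **(R3) Faddeev** [GS, §6.4]. For a field $\kappa$ of characteristic $0$, the following sequence is exact, where $P$ runs over the closed points of $\mathbb P^1_\kappa$:
$$\operatorname{Br}\kappa(t)\xrightarrow{\ \partial\ }\bigoplus_P H^1(\kappa(P),\mathbb Q/\mathbb Z)\xrightarrow{\ \sum\operatorname{cor}\ }H^1(\kappa,\mathbb Q/\mathbb Z).$$

Facts (R2) and (R3) are needed only for the existence statements.

## 2. The averaging identity

In this section $\mathcal A$ is any maximal order on $Z$.

**Lemma 1.** *Let $R$ be the reduced ramification divisor of a class $\beta\in\operatorname{Br}k(Z)$. Then $(K+R)\cdot E\ge0$ for every component $E$ of $R$.*

*Proof.* By adjunction,
$$(K+R)\cdot E=2p_a(E)-2+(R-E)\cdot E.$$
If this is negative, then $E\cong\mathbb P^1$ and $E$ meets $R-E$ in at most one point. By (R1), $\partial_E\beta$ then defines a nontrivial connected étale cover of $\mathbb A^1$. There is no such cover in characteristic $0$. ∎

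For $0<m<N$, the reduced ramification divisor of $m\alpha$ is
$$R_m=\sum_{e_i\nmid m}D_i\ne0.$$
The curve $D_i$ occurs in exactly $N-N/e_i$ of these divisors. Hence $\sum R_m=N\Delta$, that is,

$$\boxed{\,N(K+\Delta)=K+\sum_{m=1}^{N-1}M_m,\qquad M_m:=K+R_m.\,}\tag{1}$$

**Lemma 2.**

* **(a)** *If $E$ is an irreducible curve with $K\cdot E\ge0$, then $M_m\cdot E\ge0$ for all $m$.*
* **(b)** *If $Z$ is rational, each $M_m$ is linearly equivalent to an effective divisor, possibly zero.*
* **(c)** *If $-(K+\Delta)$ is nef, so is $-K$.*

*Proof.* (a) If $E\subset R_m$, apply Lemma 1. Otherwise $R_m\cdot E\ge0$.

(b) Lemma 1 gives $M_m\cdot R_m\ge0$. Also $h^2(M_m)=h^0(-R_m)=0$. By Riemann–Roch, $h^0(M_m)\ge1+\frac12M_m\cdot R_m\ge1$.

(c) If $K\cdot E>0$, then (a) and (1) give $(K+\Delta)\cdot E>0$. ∎

## 3. The centre, and the rational case

From now on $K+\Delta\equiv0$. So $-K$ is nef, and (1) becomes

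$$-K\equiv M_1+\dots+M_{N-1}.\tag{2}$$

### 3.1. The centre

If $D=0$, then $K\equiv0$, so $Z$ is minimal of Kodaira dimension $0$.

Suppose $D\ne0$. Then $K\equiv-\Delta$ has negative degree on an ample divisor. All plurigenera therefore vanish, and $Z$ is birationally ruled. Since $-K$ is nef,

$$K^2=(-K)\cdot\Delta\ge0.\tag{3}$$

A $\mathbb P^1$-bundle over a curve of genus $g$, blown up $s$ times, has $K^2=8(1-g)-s$. Thus $Z$ is rational or is a $\mathbb P^1$-bundle over an elliptic curve.

For the rest of §3, let $Z$ be rational. By adjunction and nefness, every irreducible curve on $Z$ has self-intersection at least $-2$. So $Z$ is obtained from $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$ or $\mathbb F_2$ without ever blowing up a point of a $(-2)$-curve.

One such blow-up of either of the last two surfaces dominates $\mathbb F_1$, by an elementary transformation, and hence dominates $\mathbb P^2$. A birational morphism $Z\to\mathbb P^2$ consists of $9-K^2\le9$ blow-ups. They are in almost general position, again because $Z$ has no curve of self-intersection below $-2$. This proves I(a).

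### 3.2. The vectors

Let $H$ be as in I(b), and put $h=-K\cdot H$. Thus $h=3$ for a line and $h=2$ for a fibre. The integers $x_m=M_m\cdot H$ are nonnegative by Lemma 2(b), and their sum is $h$ by (2). Moreover
$$x_1=(D-\Delta)\cdot H=\sum_i\frac{D_i\cdot H}{e_i}>0,$$
because $\Delta\cdot H=h>0$.

Now $R_m$ depends only on $\gcd(m,N)$. So $\varphi(N)\,x_1\le h\le3$, where $\varphi$ is Euler's function. Hence $N\in\{2,3,4,6\}$.

The entries of the $H$-vector are divisors of $N$ greater than $1$. Exactly $R_m\cdot H=h+x_m$ of them do not divide $m$. We can therefore read off the vector:

| $N$ | equation $\sum x_m=h$ | solution | $h=2$ | $h=3$ |
|---|---|---|---|---|
| $2$ | $x_1=h$ | $x_1=h$ | $(2,2,2,2)$ | $(2,2,2,2,2,2)$ |
| $3$ | $2x_1=h$ | $x_1=1,\ h=2$ | $(3,3,3)$ | none |
| $4$ | $2x_1+x_2=h$ | $x_1=1,\ x_2=h-2$ | $(2,4,4)$ | $(4,4,4,4)$ |
| $6$ | $2x_1+2x_2+x_3=h$ | $x_1=1,\ x_2=0,\ x_3=h-2$ | $(2,3,6)$ | $(2,6,6,6)$ |

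The vector depends only on $N$ and $h$. This proves I(b).

For a birational morphism $\pi:Z\to\mathbb P^2$, the plane data also determine the indices along the exceptional curves. Indeed $K+\Delta=\pi^*(K_{\mathbb P^2}+\pi_*\Delta)$, since the difference is exceptional and numerically trivial.

### 3.3. The classes

On $\mathbb P^1\times\mathbb P^1$ both rulings have the same vector, so $D^{(e)}$ has bidegree $(n_e,n_e)$.

On $\mathbb F_2$, let $E$ be the negative section, so that $K\cdot E=0$. The numbers $R_m\cdot E=M_m\cdot E$ are nonnegative by Lemma 2(a) and sum to zero by (2). So they all vanish. With $R_N=0$, we have
$$R_1-R_m=\sum_{e\mid m}D^{(e)}\qquad(1\le m\le N).$$
Induction gives $D^{(e)}\cdot E=0$ for all $e$. Thus the class of $D^{(e)}$ is a multiple of $Q$, and intersecting with a fibre shows that it is $n_eQ$. This proves I(c).

### 3.4. Terminal orders

At a node of $D$, the covers of the two branches have the same ramification index, by (R1). This number divides both indices $e_i,e_j$. For a terminal order it equals one of them. Hence the smaller index divides the larger, and the cover of the branch with the smaller index is totally ramified.

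This excludes $(2,3,6)$ on $\mathbb P^1\times\mathbb P^1$ and $\mathbb F_2$, because $D^{(2)}\cdot D^{(3)}=Q^2=2$. It also excludes $(2,6,6,6)$ on $\mathbb P^2$, because the double cover of the line $D^{(2)}$ would have exactly three branch points.

For existence, recall that a smooth curve of positive genus has unramified characters of every order. By (R2), each nonzero such character gives a terminal order ramified on that curve alone. On $\mathbb P^2$, take a smooth sextic with index $2$ or a smooth quartic with index $4$.

On the other two surfaces, $Q$ is big and base point free. A general member of $|jQ|$ is smooth and connected of genus $(j-1)^2$. Take $j=4$ with index $2$, or $j=3$ with index $3$.

For $(2,4,4)$, take general curves $A\in|Q|$ and $B\in|2Q|$. They meet transversally in four points. On each, choose a character of order $2$ branched exactly at those points. On the elliptic curve $B$, add an unramified character of order $4$. The resulting characters have orders $2$ and $4$, and both have local monodromy $\frac12$ at each node. So (R2) gives a terminal order.

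In each example $K+\Delta\equiv0$. This proves I(d).

## 4. The elliptic case

Let $Z\to C$ be a $\mathbb P^1$-bundle over an elliptic curve. Put $d_i=D_i\cdot F$ and $d=\sum d_i$.

### 4.1. The ramification divisor is étale over $C$

Here $K^2=0$, so (3) and nefness give $K\cdot D_i=0$ for all $i$. The Picard number is $2$, so the orthogonal complement of the nonzero isotropic class $K$ is $\mathbb QK$. Hence $D_i\equiv-\frac12d_iK$, with $d_i>0$.

It follows that the $D_i$ are disjoint and have arithmetic genus $1$. They dominate $C$, so their geometric genus is at least $1$. They are therefore smooth elliptic curves, étale over $C$.

Finally, $\Delta\cdot F=2$ says that $\sum d_i(1-1/e_i)=2$. Either $d=4$ and all indices are $2$, or $d=3$ and the reciprocals of the three entries sum to $1$. This gives the list $(*)$.

### 4.2. Monodromy

Let $G\subset S_d$ be the monodromy group of the étale cover $D\to C$, and let $C'\to C$ be the corresponding connected Galois cover. Since $\pi_1(C)$ is abelian and $d\le4$, **the group $G$ is cyclic of order at most $4$ or is the Klein four-group.**

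On $Z\times_CC'$, the divisor $D$ splits into $d\ge3$ disjoint sections. Sending three of them to $0,1,\infty$ identifies this bundle with $C'\times\mathbb P^1$. A fourth section avoids $\infty$, so it is constant too.

An element $g\in G$ acts by $(c,t)\mapsto(gc,\phi_g(c)t)$ for a morphism $\phi_g:C'\to\mathrm{PGL}_2$. This morphism is constant because $\mathrm{PGL}_2$ is affine. Thus $G$ acts diagonally, and

$$Z=(C'\times\mathbb P^1)/G,\qquad D=(C'\times S)/G,\tag{4}$$

where $S\subset\mathbb P^1$ is a $G$-stable set of $d$ points. The action is faithful on $S$, hence on $\mathbb P^1$. The curves $D_i$ correspond to the orbits in $S$, which have sizes $d_i$. The indices give a $G$-invariant labelling of $S$ by a vector in $(*)$.

Conversely, take a connected étale $G$-cover $C'\to C$, an embedding $G\subset\mathrm{PGL}_2$, and a $G$-stable set $S$ with such a labelling. Then (4) defines a $\mathbb P^1$-bundle with a smooth labelled divisor $D$. Pulling back to $C'\times\mathbb P^1$ shows that $K+\Delta\equiv0$. We now list these configurations.

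**$G$ cyclic of order $n$.** In a suitable coordinate, $G$ acts on $\mathbb P^1$ by multiplication through a faithful character. So $Z=\mathbb P(\mathcal O\oplus L)$, where $L=(C'\times\mathbb A^1)/G$. By Kummer theory $L$ has order $n$, and every line bundle of order $n$ arises in this way.

The orbits are $\{0\}$, $\{\infty\}$ and free orbits of size $n$. Since $d\ge3$, the set $S$ contains a free orbit. So some entry of the vector occurs at least $n$ times. This condition is also sufficient for a labelled $S$ to exist. For $n=1$ take any $d$ points, and for $n\ge2$ take one free orbit and $d-n\le2$ fixed points. The largest multiplicities in the four vectors are $4,3,2,1$. This gives II(a).

**$G$ the Klein four-group.** In a suitable coordinate, $G$ acts by $t\mapsto\pm t^{\pm1}$. There are three orbits of size $2$, and all others have size $4$. So the vector is $(2,2,2,2)$, and $S$ is one orbit of size $4$ or two of size $2$. These are the two configurations in II(b).

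To identify $Z$, let $\sigma$ be any section. It pulls back to the graph of an equivariant map $f:C'\to\mathbb P^1$. This map is nonconstant because $G$ has no fixed point. Hence $4\sigma^2=2\deg f>0$.

By [H, V.2.12 and V.2.15], exactly one $\mathbb P^1$-bundle over $C$ has all its sections of positive self-intersection. It is $\mathbb P(\mathcal E)$ with $\mathcal E$ indecomposable of degree $1$. This case arises over every $C$, by taking the cover to be multiplication by $2$.

### 4.3. Every configuration carries a terminal order

It suffices to find unramified characters $\chi_i\in H^1(D_i,\mathbb Q/\mathbb Z)$ of order $e_i$ with

$$\sum_i\operatorname{cor}_{D_i/C}\chi_i=0.\tag{5}$$

Indeed, (R3) with $\kappa=k(C)$ then gives a Brauer class with residue $\chi_i$ along $D_i$ and zero residue along all other horizontal curves. By (R1), its residue along any fibre is unramified everywhere. That residue is zero because the fibre is $\mathbb P^1$. A maximal order in this class has the required ramification, and it is terminal because $D$ is smooth. By (R3), condition (5) is also necessary, so it describes all the cyclic covers that occur.

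Let $X=H^1(C,\mathbb Q/\mathbb Z)\cong(\mathbb Q/\mathbb Z)^2$. It contains the character group $\widehat G$. The kernel of restriction from $X$ to $D_i$ is a subgroup $T_i\subset\widehat G$ of order $d_i$. Choose $\chi\in X$ as follows.

* If $G$ is cyclic, choose coordinates on $X$ in which $\widehat G$ lies in the first factor, and take $\chi=(0,1/N)$.
* In II(b) with two curves, take the element of order $2$ outside $T_1\cup T_2$.
* In II(b) with one curve, $T_1=X[2]$. Take any $\chi$ of order $4$.

In each case every $\chi|_{D_i}$ has order $N$, and $(d-2)N\chi=0$. So $\chi_i=(N/e_i)\,\chi|_{D_i}$ has order $e_i$. Since $\sum d_i/e_i=d-2$,

$$\sum_i\operatorname{cor}\chi_i=\sum_i\frac{d_iN}{e_i}\,\chi=(d-2)N\chi=0.$$

This proves (5) and completes the proof of the theorem. ∎
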